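\documentclass[a4paper,11pt]{article}

\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{A Short Proof of the Optimal Ratio for\\ Online Bipartite Matching in Degree-2 Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhangale, Chakraborty and Harsha showed that when online vertices have at most two neighbours, the best competitive ratio for randomized online bipartite matching is $\eta\approx 0.717772$, and that the \textsc{Half-Half} algorithm attains it. We give a short, self-contained proof of their theorem. The primal-dual analysis, with its tables and series computations, is replaced by one potential function, and the one non-trivial fact needed about this function is $u^2+v^2\ge 2uv$ applied term by term. The impossibility result is a direct count in a random knockout tournament.
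\end{abstract}

\section{Introduction}

In Online Bipartite Matching, one side $L$ of a bipartite graph $G=(L,R,E)$ is given at the start. The vertices of the other side $R$ are revealed in sequence, together with their edges, and each must be matched at once or discarded for good. Karp, Vazirani and Vazirani~\cite{KVV90} introduced the problem and proved that the best competitive ratio of a randomized algorithm is $1-\frac1e$, attained by \textsc{Ranking}. Allowing fractional matchings does not improve this ratio. Mehta~\cite{Mehta13} surveys the problem and its many variants.

\medskip
\noindent\textbf{Bounded degree graphs.} Better ratios are possible when the online vertices have few neighbours. For degree at most $2$, Bhangale, Chakraborty and Harsha~\cite{BCH25} found the exact value. Their theorem is the subject of this paper.

\begin{theorem}[Integral Matching \cite{BCH25}]\label{thm:main}
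Let
\[
\eta:=1-\sum_{m=1}^{\infty}\frac{1}{2^{2^m+m-1}}\approx 0.717772 .
\]
On graphs whose online vertices have degree at most $2$, the \textsc{Half-Half} algorithm is $\eta$-competitive, and no randomized online algorithm is $c$-competitive for any $c>\eta$.
\end{theorem}

The optimal fractional ratio on the same graphs is $\frac34$ (see~\cite{BJN07,BCH25}), so the theorem separates fractional from randomized integral matching.

We know of two earlier proofs that $\eta$ is attainable, both primal-dual. The proof in~\cite{BCH25} first removes online vertices of degree $1$ by a limiting argument. It then sets the dual variables by hand for seven initial levels, and continues by an induction that distinguishes levels of the form $2^m-1$, levels of the form $2^{m_1}+2^{m_2}-1$, and the rest. More recently, Xu~\cite{Xu26} proved that \textsc{Ranking} also attains $\eta$. There the dual updates depend on the probability that a vertex is unmatched and on the conditional distribution of its rank.

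Our contribution is a potential function that makes the dual variables, the base cases and the classification of levels unnecessary. We keep one number per offline vertex and check one inequality (Lemma~\ref{lem:g}) for all values at once.

The other ingredients come from earlier work, and we prove them in full. The algorithm is folklore. The numbers we keep are the complements of the primal variables of~\cite{BCH25}. The induction in Lemma~\ref{lem:free} is adapted from the negative correlation lemma of Gao, He, Huang, Nie, Yuan and Zhong~\cite{GHHNYZ21}; Buchbinder, Naor and Wajc~\cite{BNW23} use a related invariant, as well as dummy neighbours. The hard instance is that of~\cite{BCH25}, described as a tournament, and the probability $2^{-(2^r-1)}$ behind it already appears in the tight bound of~\cite{GHHNYZ21} for online correlated selection.

\subsection{Brief overview}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:tech} explains where the potential comes from. Sections~\ref{sec:lb} and~\ref{sec:ub} prove the two halves of Theorem~\ref{thm:main}. Section~\ref{sec:frac}, which is not needed for that theorem, recovers the fractional ratio by the same argument.

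\section{Preliminaries}\label{sec:prelim}

An instance is a finite bipartite graph $G=(L,R,E)$ with an arrival order on $R$, both chosen before the algorithm tosses any coins. Every $j\in R$ has at most two neighbours; the degrees in $L$ are unrestricted. We write $\OPT$ for the size of a maximum matching and $\ALG$ for the size of the algorithm's matching. An algorithm is \emph{$c$-competitive} if $\E[\ALG]\ge c\cdot\OPT$ on every instance.

An offline vertex is \emph{free} as long as the algorithm has not matched it. Both bounds are proved by counting free vertices, using
\begin{equation}\label{eq:count}
\ALG=|L|-\#\{i\in L: i\text{ is free at the end}\}.
\end{equation}

\section{Techniques}\label{sec:tech}

This section is only motivation. The hard instance is a knockout tournament in which the players are offline vertices and the games are online vertices. Suppose that the two players of a game are free independently, each with probability $x$. After \textsc{Half-Half} handles the game, each is free with probability $x^2/2$. One of them then leaves and the other plays on. So the eventual number $g(x)$ of free vertices per player should satisfy
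\[
2g(x)=\frac{x^2}{2}+g\Big(\frac{x^2}{2}\Big).
\]
Unrolling this recurrence gives a power series with $g(1)=1-\eta$. Its coefficients are non-negative, and this implies that a game between unequal players never costs more than $g$ has set aside for them. In an arbitrary instance we therefore charge $g(x)$ to a vertex until its partner in an optimal matching arrives, and $x$ from then on.

To compare with~\cite{BCH25}, note that at $x=\frac12,\frac18,\frac1{128}$ the function $\eta-x+g(x)$ takes the values $1-\eta$, $\frac{11}{4}-3\eta$, $\frac{367}{64}-7\eta$, which are their dual values at levels $1,3,7$. Using one formula for every $x$ is what removes the case analysis.

\section{Randomized Integral Matching}

\subsection{Lower Bound}\label{sec:lb}

\begin{theorem}\label{thm:lb}
No randomized online algorithm is $c$-competitive for any $c>\eta$, even if every online vertex has degree exactly $2$.
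\end{theorem}

\begin{proof}
Let the $n=2^k$ offline vertices play a knockout tournament with a fixed bracket, each game being decided by an independent fair coin. The online vertices are the $n-1$ games. They arrive round by round, and each is adjacent to its two players. Different games have different losers, so $\OPT=n-1$.

Fix a deterministic algorithm. The \emph{pick} of a game is the player to which the algorithm matches it, or the lower-numbered player if the game is left unmatched. A player who is never picked stays free. Call a game a \emph{hit} if its pick wins, and a \emph{miss} otherwise. The pick is determined by the coins of earlier games, so the games are hits independently, each with probability $\frac12$.

A game $j$ in round $r$ has $2^r-2$ games below it in the bracket. With probability $2^{-(2^r-1)}$, all of these are misses and $j$ is a hit. In that event the loser of $j$ is never picked: it won its earlier games, which were misses, and it lost its last game, which was a hit. Round $r$ has $n/2^r$ games, so by~\eqref{eq:count},
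\[
\E[\ALG]\le n-\sum_{r=1}^{k}\frac{n}{2^r}\cdot\frac{1}{2^{2^r-1}}=(\eta+o(1))\cdot\OPT\qquad\text{as }k\to\infty .
\]
For a randomized algorithm, the same bound follows by averaging over its random bits. Hence it also holds for some fixed outcome of the tournament.
\end{proof}

\subsection{Upper Bound}\label{sec:ub}

The algorithm to be analysed is the following.

\begin{algorithm}[H]
\caption{\textsc{Half-Half}, on the arrival of $j\in R$}
\begin{algorithmic}[1]
\If{$j$ has a free neighbour}
\State match $j$ to a uniformly random free neighbour, using fresh randomness.
\EndIf
\end{algorithmic}
\end{algorithm}

\subsubsection{Analysis of the Half-Half algorithm}

\begin{theorem}\label{thm:ub}
\textsc{Half-Half} satisfies $\E[\ALG]\ge\eta\cdot\OPT$ on every instance.
\end{theorem}

Ignore isolated online vertices. Give each online vertex of degree $1$ a second neighbour $\bot$, a dummy that is never free and does not count towards $L$ or $\OPT$. The algorithm runs as before, and every arrival now has exactly two neighbours.

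\medskip
\noindent\textbf{The probability of being free.} Start with $q_i=1$ for $i\in L$ and $q_\bot=0$. When a vertex with neighbours $a,b$ arrives,
\[
\text{replace both $q_a$ and $q_b$ by }\ \tfrac12\,q_aq_b .
\]
These numbers do not depend on the algorithm's coins. They stay in $[0,1]$ and never increase.

\begin{lemma}\label{lem:free}
At all times, every $S\subseteq L\cup\{\bot\}$ satisfies $\Prob[\text{all of $S$ is free}]\le\prod_{i\in S}q_i$.
\end{lemma}

\begin{proof}
Equality holds at the start. Suppose the bound holds for all sets, and let $j$ arrive with neighbours $a,b$. If $S$ contains neither of them, both sides are unchanged. If $S$ contains both, the left side becomes $0$. Otherwise, say that $a\in S$ and $b\notin S$. Then all of $S$ is free afterwards exactly when all of $S\cup\{b\}$ was free beforehand and the fair coin sent $j$ to $b$. In terms of the old values, this has probability at most $\frac12q_b\prod_{i\in S}q_i$, which is the new right side.
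\end{proof}

\noindent\textbf{The potential.} For $x\in[0,1]$, define
\[
g(x):=\sum_{m=1}^{\infty}2^{1-m}\Big(\frac x2\Big)^{2^m}.
\]
This function is non-negative and increasing, and $g(1)=1-\eta$.

\begin{lemma}\label{lem:g}
If $x,y\in[0,1]$ and $z=xy/2$, then $g(x)+g(y)\ge z+g(z)$.
\end{lemma}

\begin{proof}
Apply $u^2+v^2\ge2uv$ to each term. Since $\frac x2\cdot\frac y2=\frac z2$, this gives
\[
g(x)+g(y)\ \ge\ \sum_{m=1}^{\infty}2^{2-m}\Big(\frac z2\Big)^{2^{m-1}}
=\ \sum_{m=0}^{\infty}2^{1-m}\Big(\frac z2\Big)^{2^{m}}=\ z+g(z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Fix a maximum matching $M$ of $G$. Call $i\in L\cup\{\bot\}$ \emph{pending} if it has a partner in $M$ that has not yet arrived, and \emph{settled} otherwise. Let
\[
\Phi:=\sum_{i\text{ pending}}g(q_i)+\sum_{i\text{ settled}}q_i .
\]
At the start, $\Phi=(1-\eta)\OPT+(|L|-\OPT)=|L|-\eta\cdot\OPT$. At the end every vertex is settled, so Lemma~\ref{lem:free} for singletons and~\eqref{eq:count} give $\Phi=\sum_iq_i\ge|L|-\E[\ALG]$. It thus suffices to show that $\Phi$ never increases.

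Let $j$ arrive with neighbours $a,b$. Only the terms of $a$ and $b$ can change. If $M$ does not cover $j$, then no vertex changes status, and neither term increases because $g$ is increasing. So let $a$ be the partner of $j$ in $M$. Then $a$ turns from pending to settled, and $b$ keeps its status. Write $x,y$ for the old values of $q_a,q_b$, and $z=xy/2$ for their new value.
\begin{itemize}
\item If $b$ is settled, the sum of the two terms goes from $g(x)+y$ to $2z=xy\le y$.
\item If $b$ is pending, it goes from $g(x)+g(y)$ to $z+g(z)$, which is no larger by Lemma~\ref{lem:g}.\qedhere
\end{itemize}
\end{proof}

Theorems~\ref{thm:lb} and~\ref{thm:ub} together prove Theorem~\ref{thm:main}.

\section{Fractional Matching}\label{sec:frac}

A fractional algorithm splits at most one unit from each arrival among its neighbours, and each offline vertex has capacity one. The known ratio for this problem follows on changing the function $g$.

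\begin{theorem}[\cite{BJN07,BCH25}]
For online degree at most $2$, the optimal competitive ratio of fractional matching is $\frac34$.
\end{theorem}

\begin{proof}
Let the first arrival have two neighbours, and let the second be adjacent only to one that received at least as much as the other. Then $\OPT=2$ and $\ALG\le\frac32$.

For the converse, keep the dummy $\bot$ with $q_\bot=0$, and let $q_i$ be the unused capacity of $i\in L$. The \textsc{Water-Level} algorithm lowers the capacities $x,y$ of the two neighbours to the common value $z=\max\{0,\frac{x+y-1}{2}\}$. As before, $z\le\min\{x,y\}$ and $2z\le y$. The function $h(x)=\max\{0,\frac x2-\frac14\}$ is non-negative and non-decreasing. Since $z\le\frac12$, we have $z+h(z)=z\le h(x)+h(y)$. So the potential $\Phi$, with $h$ in place of $g$, never increases. It starts at $|L|-\frac34\OPT$ because $h(1)=\frac14$, and it ends at $|L|-\ALG$.
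\end{proof}

\section{Conclusion}

Both optimal ratios for degree $2$ come from the same potential argument, as $1-g(1)$ and $1-h(1)$. Bhangale, Chakraborty and Harsha~\cite{BCH25} ask for the optimal randomized ratio at online degree $d\ge3$. The proof of Lemma~\ref{lem:free} uses that a free vertex can survive an arrival only if one particular other vertex is free, and this fails with three neighbours. It would be interesting to find a replacement for that lemma which supports a similar potential.

\end{document}
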